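# Jeffreys Conditioning Is the Only Coherent Way to Construct Compatible Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian model comparison it is common to elicit one prior, under a full model, and to derive from it the priors under all submodels. Marginalization, conditioning and Kullback–Leibler projection serve this purpose, and they give different answers. We show that coherence settles the choice. Among all procedures acting on regular parametric models and on priors with positive continuous densities, exactly one is invariant, is coherent across nested models, ignores independent nuisance parameters, respects mixtures of priors, and never lowers the probability of the parameter values it retains. It is Jeffreys conditioning. We do not assume that the procedure is a form of conditioning, that it is local, or that it depends continuously on the prior or on the model. The proof also gives a uniqueness theorem for the Jeffreys prior. No procedure defined for every prior, and so no projection method, can meet the criteria. For linear models we obtain the unique compatible version of a mixture of $g$-priors, and show that polynomial mixing tails free it from both the information paradox and the conditional Lindley paradox.

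**Key words and phrases:** Bayes factor, Borel–Kolmogorov paradox, Chentsov's theorem, compatible prior, $g$-prior, Jeffreys prior, nested model.

## 1. Introduction

A Bayes factor depends on the priors attached to the competing models, and this dependence does not fade as data accumulate. When many models are entertained, one would like their priors to express the same opinion, so that the comparison reflects differences between the models. Such *compatibility* is a recognized aim of prior specification; see Consonni, Fouskakis, Liseo and Ntzoufras (2018), and Bayarri, Berger, Forte and García-Donato (2012) for related criteria. It is usually pursued by deriving the prior under each submodel from a single prior under an encompassing model.

There are several ways of doing this. One may marginalize, or condition on the constraint that defines the submodel. McCulloch and Rossi (1992) carry the prior to the submodel by Kullback–Leibler projection. Dawid and Lauritzen (2001) observed that conditioning depends on how the constraint is written, and removed this dependence by means of a ratio of Jeffreys densities. They called the result *Jeffreys conditioning*. Roverato and Consonni (2004) developed a variant based on reference priors.

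Consonni and Veronese (2008) compared these procedures and introduced two criteria for judging them, nested-coherence and nuisance-coherence. Each procedure failed some requirement. Their comparison leaves the basic question open: which procedure should be used, and could one not yet invented do better?

The question is bound up with the Borel–Kolmogorov paradox, because a submodel usually has prior probability zero. The paradox affects Savage–Dickey ratios (Wetzels, Grasman and Wagenmakers, 2010) and remains a subject of dispute (Yan et al., 2026; Mosegaard and Curtis, 2026). Bungert and Wacker (2020) propose conditioning with respect to Hausdorff measure, which presupposes a choice of metric.

We answer the question for regular parametric models. Theorem 1 states that five elementary criteria are satisfied by Jeffreys conditioning and by nothing else. The criteria mention neither conditioning nor Fisher information, and the competitors are arbitrary maps between priors. To our knowledge this is the first uniqueness theorem for compatible priors. Theorem 2, which is used in the proof, characterizes the Jeffreys prior itself.

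Our model is the characterization of the Fisher metric by Chentsov (1982), extended by Ay, Jost, Lê and Schwachhöfer (2015) and by Bauer, Bruveris and Michor (2016). These results start from a Riemannian metric, whereas a rule for assigning priors need not come from one. Indeed, on finite sample spaces, where Chentsov's theorem holds, our conclusion is false (Section 5.3).

Invariance postulates for default priors go back to Hartigan (1964). He also found alternatives to the Jeffreys prior, defined by differential equations that do not yield a prior in every model. The idea of combining independence of sample size with the central limit theorem is due to Dowty (2018), who assumes a weak form of continuity in the model. We avoid such an assumption by a gluing construction in the spirit of Peetre (1959) and Slovák (1988). Requirements on independent systems and on successive updates appear in the axiomatizations of minimum relative entropy by Shore and Johnson (1980) and Csiszár (1991). The passage from a mixture condition to linearity is related to Billot, Gilboa, Samet and Schmeidler (2005).

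Section 2 illustrates the difficulty and fixes the class of models. Section 3 states the criteria and the main results. Section 4 applies them to linear models, taking up the problem of compatible mixtures of $g$-priors with which Consonni and Veronese close their paper. Section 5 gives examples on the role of the hypotheses, and Section 6 discusses the scope of the results. The longer proofs are collected in the Appendix.

## 2. Submodels

### 2.1 A Preliminary Example

Let $y\sim \mathrm N(\mu,\sigma^2)$, with $\mu\mid\sigma^2\sim \mathrm N(0,g\sigma^2)$ and $\sigma^2$ inverted gamma, $\mathrm{IGa}(d/2,a/2)$. Conditioning on $\mu=0$ gives $\sigma^2\sim\mathrm{IGa}((d+1)/2,a/2)$. Conditioning on $\mu/\sigma=0$, which defines the same submodel, gives $\mathrm{IGa}(d/2,a/2)$.

Projection is free of this ambiguity but has another. For the bivariate model $\mathrm N(\theta,I)$, the Kullback–Leibler projection is the nearest point. Let

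$$\theta_0=(0,2),\qquad \theta_1=(0,0),\qquad \theta_2=(1,0),\qquad \theta_3=(1,1). \tag{1}$$

The projection of $\theta_0$ on $\{\theta_1,\theta_2\}$ is $\theta_1$. If we first project on $\{\theta_1,\theta_2,\theta_3\}$ we obtain $\theta_3$, whose projection on $\{\theta_1,\theta_2\}$ is $\theta_2$. The derived prior thus depends on which intermediate models happen to be considered.

### 2.2 Regular Models

A *regular model* is a dominated family $\mathcal M=\{P_\theta,\ \theta\in\Theta\}$ on a standard Borel sample space, with the following properties.

- $\Theta$ is a smooth manifold of some dimension $r\ge0$. It may be disconnected and may have boundary and corners.
- Distinct parameters give distinct distributions, and distributions in the same connected component are mutually absolutely continuous.
- The map $\theta\mapsto p_\theta^{1/2}$ is infinitely differentiable into $L^2$, and the Fisher information $I(\theta)$ is nonsingular.

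We identify a model with its parameter space. The *Jeffreys measure* $J_{\mathcal M}$ has density $|I(\theta)|^{1/2}$, and is counting measure when $r=0$. A prior is *regular* if it is a probability measure $fJ_{\mathcal M}$ with $f$ positive and continuous. Equivalently, it has a positive continuous density in any parametrization.

A *submodel* $\mathcal B\subset\mathcal M$ is the image of a compact manifold of the above kind under a smooth injective immersion. It is itself a regular model. This covers finite sets of simple hypotheses and bounded sets defined by smooth equality or inequality constraints. Noncompact hypotheses are treated in Corollary 1.

The *product* $\mathcal M\times\mathcal N$ describes two independent experiments with unrelated parameters. Its Jeffreys measure is $J_{\mathcal M}\otimes J_{\mathcal N}$.

## 3. Procedures to Assign Priors on Submodels

A *procedure* specifies, for each regular model $\mathcal M$ and each submodel $\mathcal B$, a map $T_{\mathcal M,\mathcal B}$ from regular priors on $\mathcal M$ to regular priors on $\mathcal B$. Jeffreys conditioning is the procedure

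$$T_{\mathcal M,\mathcal B}(fJ_{\mathcal M})=\frac{f|_{\mathcal B}\,J_{\mathcal B}}{\int_{\mathcal B}f\,dJ_{\mathcal B}}. \tag{2}$$

### 3.1 Criteria of Coherence

**(C1) Invariance.** The derived prior is unaffected by a smooth reparametrization, by replacing the observation with a sufficient statistic, and by replacing it with $n$ independent copies.

**(C2) Nested-coherence.** If $\mathcal B'\subset\mathcal B\subset\mathcal M$, then $T_{\mathcal B,\mathcal B'}\,T_{\mathcal M,\mathcal B}=T_{\mathcal M,\mathcal B'}$.

**(C3) Independent nuisance-coherence.** If $\mathcal N$ is a compact model with regular prior $\rho$, then
$$T_{\mathcal M\times\mathcal N,\,\mathcal B\times\mathcal N}(\pi\otimes\rho)=(T_{\mathcal M,\mathcal B}\pi)\otimes\rho .$$

**(C4) Mixture-coherence.** The prior derived from a mixture of $\pi_1$ and $\pi_2$ is a mixture, possibly with other weights, of the priors derived from $\pi_1$ and $\pi_2$.

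**(C5) Monotonicity.** $(T_{\mathcal M,\mathcal B}\pi)(E)\ge\pi(E)$ for every Borel set $E\subset\mathcal B$.

The last part of (C1) says that a given opinion is transferred in the same way whatever the planned sample size. Criterion (C2) is that of Consonni and Veronese (2008).

Criterion (C3) is a special case of their nuisance-coherence, which asks that it make no difference whether a nuisance parameter is integrated out before or after passing to the submodel. The unrestricted version cannot be combined with invariance. If $\theta=(\delta,\phi)$, with $\delta$ the nuisance parameter, the integrated submodel $\phi=\phi_0$ is a single distribution. When mixtures are identifiable this forces the derived prior to be $\pi(\delta\mid\phi=\phi_0)$, which depends on the choice of $\phi$, as in Section 2.1. We therefore keep only the case in which $\delta$ is unrelated to the other parameters, both in the prior and in the likelihood.

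Criterion (C4) concerns a hierarchical prior with a two-valued hyperparameter. Passing to a submodel may revise our opinion about the hyperparameter, but should otherwise act separately on the two components. Criterion (C5) says that discarding some parameter values does not count against the others. It is vacuous when $\dim\mathcal B<\dim\mathcal M$.

Where they are defined, marginalization, usual conditioning and Kullback–Leibler projection all satisfy (C3)–(C5). The first two fail (C1), and the third fails (C2).

### 3.2 Procedures Defined for Every Prior

Projection methods apply to all priors, point masses included. This feature is by itself fatal, whichever divergence is used, and whether one projects parameter values or predictive distributions.

**Proposition 1.** *No procedure defined for all priors on all finite models satisfies (C1), (C2), (C3) and (C5).*

*Proof.* Work in a finite submodel of $\mathrm N(\theta,I)$, $\theta\in\mathbb R^2$, containing all the points used below, and write $T_E$ for the passage to a subset $E$. By (C5) and (C2), $T_E\delta_x$ may be computed in any submodel containing $E$ and $x$.

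Suppose that $x-u$ is orthogonal to $v-u$. After a rigid motion, the rectangle with corners $u,v,x,x+v-u$ is a product of two-point models. Applying (C3), with the direction $v-u$ as nuisance, gives $T_{\{u,v\}}\delta_x=\delta_u$. For the points in (1), therefore,

$$T_{\{\theta_1,\theta_2\}}\delta_{\theta_0}=\delta_{\theta_1},\qquad T_{\{\theta_1,\theta_3\}}\delta_{\theta_0}=\delta_{\theta_3},\qquad T_{\{\theta_1,\theta_2\}}\delta_{\theta_3}=\delta_{\theta_2}.$$

Let $q=T_{\{\theta_1,\theta_2,\theta_3\}}\delta_{\theta_0}$. By (C2) and (C5), the first identity gives $q(\theta_2)=0$ and the second gives $q(\theta_1)=0$. Hence $q=\delta_{\theta_3}$. By (C2), the third identity now contradicts the first. ∎

Some restriction on the priors is thus unavoidable.

### 3.3 Uniqueness of Jeffreys Conditioning

**Theorem 1.** *A procedure satisfies (C1)–(C5) if and only if it is Jeffreys conditioning.*

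*Proof.* Given in the Appendix. ∎

The argument has four steps.

1. Criteria (C4) and (C5) show that, when the dimension is preserved, the procedure is a positive linear operator followed by normalization.
2. Criteria (C2) and (C3) show that this operator moves no mass into the submodel. This rules out projections, and all hybrids of projection and conditioning.
3. It follows that, in every dimension, the procedure is conditioning with respect to some system of reference measures.
4. Invariance identifies these measures, through Theorem 2 below.

**Corollary 1.** *Let $T$ satisfy (C1)–(C5), let $\mathcal M^*$ be a possibly noncompact embedded submanifold of $\mathcal M$, and let $\pi=fJ_{\mathcal M}$ be regular. A regular prior $\pi^*$ on $\mathcal M^*$ satisfies $T_{\mathcal M^*,\mathcal B}\pi^*=T_{\mathcal M,\mathcal B}\pi$ for all submodels $\mathcal B\subset\mathcal M^*$ if and only if $\pi^*\propto f|_{\mathcal M^*}J_{\mathcal M^*}$. Such a prior exists if and only if $\int_{\mathcal M^*} f\,dJ_{\mathcal M^*}<\infty$.*

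*Proof.* Sufficiency follows from (2). For necessity, apply (2) to two-point submodels. ∎

We call $\pi^*$ the *compatible prior* on $\mathcal M^*$. Write $f(\cdot\mid y)$ for the posterior density under $\mathcal M$ with respect to $J_{\mathcal M}$. The Bayes factor of $\mathcal M^*$ against $\mathcal M$ is then

$$\int_{\mathcal M^*}f(\theta\mid y)\,dJ_{\mathcal M^*}\Big/\int_{\mathcal M^*}f(\theta)\,dJ_{\mathcal M^*},$$

an invariant form of the Savage–Dickey ratio. It also follows from (2) that deriving the prior commutes with Bayesian updating, a property that was not among the criteria.

### 3.4 Uniqueness of the Jeffreys Prior

**Theorem 2.** *Suppose that each compact regular model $\mathcal M$ is assigned a regular prior $\nu_{\mathcal M}$, and that*

*(i) the assignment is invariant in the sense of (C1);*

*(ii) $\nu_{\mathcal B}=\nu_{\mathcal M}(\cdot\mid\mathcal B)$ whenever $\mathcal B\subset\mathcal M$ and $\dim\mathcal B=\dim\mathcal M$.*

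*Then $\nu_{\mathcal M}$ is the normalized Jeffreys measure for every $\mathcal M$.*

*Proof.* Given in the Appendix. ∎

Each prior is required to have a continuous density, but no continuity or measurability is required of the map $\mathcal M\mapsto\nu_{\mathcal M}$.

## 4. Linear Models

Let $\mathcal M$ be the model $y\sim\mathrm N(X\beta,\sigma^2I_n)$, where $X$ has rank $p$. Let $\mathcal M_k$ retain $p_k\ge1$ columns $X_k$, with projection matrix $P_k$ and residual sum of squares $\mathit{SSR}_k$. Under $\mathcal M$ take the mixture of $g$-priors

$$\beta\mid\sigma^2,g\sim\mathrm N\big(0,g\sigma^2(X^TX)^{-1}\big),\qquad \sigma^2\sim\mathrm{IGa}(d/2,a/2),\qquad g\sim H, \tag{3}$$

with $g$ and $\sigma^2$ independent. Its density may be infinite at $\beta=0$, so we delete this null set from all parameter spaces. The prior is then regular.

### 4.1 Priors for Submodels

**Proposition 2.** *A compatible prior on $\mathcal M_k$ exists if and only if $Z_k=\int g^{-(p-p_k)/2}H(dg)$ is finite. It is then given by (3), with $X_k$ in place of $X$, the same $d$ and $a$, and mixing distribution*

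$$H_k(dg)=Z_k^{-1}\,g^{-(p-p_k)/2}\,H(dg). \tag{4}$$

*Proof.* In the parametrization $(\beta,\sigma^2)$, the Jeffreys densities under $\mathcal M$ and $\mathcal M_k$ are proportional to $\sigma^{-p-2}$ and $\sigma^{-p_k-2}$. By Corollary 1, the compatible density is proportional to

$$\sigma^{p-p_k}\,\pi(\sigma^2)\int(g\sigma^2)^{-p/2}\exp\Big\{-\frac{\|X_k\beta_k\|^2}{2g\sigma^2}\Big\}H(dg).$$

Up to a constant, this equals $\pi(\sigma^2)\int\mathrm N(\beta_k;0,g\sigma^2(X_k^TX_k)^{-1})\,g^{-(p-p_k)/2}H(dg)$. ∎

Three cases are worth noting.

- For fixed $g$, the compatible prior keeps $g$, $d$ and $a$ unchanged. Usual conditioning escapes the information paradox by increasing $d$ (Consonni and Veronese, 2008, Section 4.2). That escape depends on the parametrization, and no coherent procedure provides it for (3).
- For the mixing distribution $H=\mathrm{IGa}(1/2,n/2)$ of Zellner and Siow (1980), we obtain $H_k=\mathrm{IGa}((1+p-p_k)/2,\,n/2)$.
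- The hyper-$g$ density of Liang et al. (2008) is positive at $g=0$. It therefore admits no compatible prior on submodels that omit two or more predictors.

### 4.2 Information and Conditional Lindley Paradoxes

Let $\mathcal M_l\subset\mathcal M_k$, with Bayes factor $B_{kl}$. The information paradox occurs when $B_{kl}$ stays bounded as an effect present only in $\mathcal M_k$ grows. The conditional Lindley paradox (Som, Hans and MacEachern, 2016) occurs when $B_{kl}\to0$ as an effect shared by both models grows, however strong the evidence for the additional predictors. The usual mixtures of $g$-priors avoid the first and suffer from the second. The compatible ones avoid both.

**Proposition 3.** *Let $H$ have a density $h(g)\sim Cg^{-1-s}$ as $g\to\infty$, where $C,s>0$ and $\alpha=(n+d-p)/2-s>0$. Assume that $Z_k$ and $Z_l$ are finite, and use the priors of Proposition 2. Replace $y$ by $y+tv$, where $v\neq0$ lies in the column space of $X_k$, and let $t\to\infty$.*

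*(i) If $v$ is not in the column space of $X_l$, then $B_{kl}\to\infty$.*

*(ii) If $v$ is in the column space of $X_l$, then*
$$B_{kl}\to\frac{Z_l}{Z_k}\Big(\frac{a+\mathit{SSR}_l}{a+\mathit{SSR}_k}\Big)^{\alpha}.$$

*Proof.* Given in the Appendix. ∎

The conditions hold for the Zellner–Siow mixing distribution whenever $n>p$.

## 5. Examples

Suppose that each model carries a measure $\Lambda_{\mathcal M}$ with positive continuous density. Suppose also that, up to constants, these measures restrict to submodels of equal dimension and multiply over products. Then (2), with $\Lambda$ in place of $J$, satisfies (C2)–(C5). The first and third examples are of this form.

### 5.1 Dependence on the Sample Size

Let $\Lambda_{\mathcal M}=e^{S}J_{\mathcal M}$, where $S$ is the scalar curvature of the Fisher metric, which is additive over products. The resulting procedure meets every requirement except invariance under replication. Reparametrization and sufficiency alone therefore do not single out Jeffreys conditioning.

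### 5.2 Redistribution of Discarded Mass

Let $T_{\mathcal M,\mathcal B}\pi=\pi|_{\mathcal B}+\{1-\pi(\mathcal B)\}J_{\mathcal B}/J_{\mathcal B}(\mathcal B)$. This satisfies (C1), (C2), (C4) and (C5). It violates (C3), since it alters the prior on an unrelated nuisance parameter.

### 5.3 Finite Sample Spaces

Restrict attention to models with finite sample spaces. For a tangent vector $v$ put

$$\|v\|_\theta=\max_x D_v\log p_\theta(x)-\min_x D_v\log p_\theta(x),$$

where $x$ ranges over the support. This is a norm, and it depends continuously on $\theta$. It is unchanged by sufficient reduction, is multiplied by $n$ under replication, and is additive over products.

Let $\Lambda_{\mathcal M}$ have density $1/\mathrm{vol}\{v:\|v\|_\theta\le1\}$, and be counting measure when $r=0$. Over a product, the volume of the unit ball factors, up to a constant depending only on the dimensions. The resulting procedure therefore satisfies all of (C1)–(C5) within this class of models.

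For the Bernoulli model, $\Lambda_{\mathcal M}$ is Haldane's prior, proportional to $d\theta/\{\theta(1-\theta)\}$. So both theorems fail if only finite sample spaces are admitted. The construction breaks down for the normal model, whose score is unbounded.

## 6. Discussion

Theorem 1 identifies the one general method of deriving submodel priors that meets the criteria. It does not say which prior to use under the full model. When the integral in Corollary 1 diverges, the theorem shows that no other coherent procedure can repair the failure.

The breadth of the class of models matters. We ask for a procedure that handles finite, curved and disconnected hypotheses as well as linear ones. Along linear submodels alone, the exact Kullback–Leibler projection is nested-coherent, by Pythagoras' theorem. Proposition 1 shows that it cannot be extended coherently to other hypotheses. Procedures that use further information, such as the ordering of parameters in reference conditioning, fall outside (C1).

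We have not determined whether (C4) or (C5) could be omitted from Theorem 1. It would also be of interest to classify the coherent procedures on finite sample spaces, where Section 5.3 shows that there are at least two.

## Appendix

Let $\mathcal C(\mathcal M)$ be the cone of positive continuous $J_{\mathcal M}$-integrable functions, and put $|f|=\int f\,dJ_{\mathcal M}$. Each $f\in\mathcal C(\mathcal M)$ represents the prior $fJ_{\mathcal M}/|f|$. We write $T_{\mathcal M,\mathcal B}f$ for the normalized density of the derived prior with respect to $J_{\mathcal B}$. Criterion (C4) says that $T(f+f')$ lies on the segment joining $Tf$ and $Tf'$.

If $\dim\mathcal B=\dim\mathcal M$, then $J_{\mathcal B}$ is the restriction of $J_{\mathcal M}$, and we regard $L^1(\mathcal B)$ as a subspace of $L^1(\mathcal M)$. A *box* is a closed coordinate cube of full dimension. It is a submodel, and every point has arbitrarily small box neighbourhoods.

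In Lemmas A.1–A.3, $T$ satisfies (C1)–(C5). By (C1), criterion (C3) also holds with the factors interchanged.

**Lemma A.1.** *Let $\dim\mathcal B=\dim\mathcal M\ge1$. There is a bounded positive linear operator $K=K_{\mathcal M,\mathcal B}:L^1(\mathcal M)\to L^1(\mathcal B)$, equal to the identity on $L^1(\mathcal B)$, such that $T_{\mathcal M,\mathcal B}f=Kf/|Kf|$ for $f\in\mathcal C(\mathcal M)$. If $\mathcal B'\subset\mathcal B$ has the same dimension and $\mathcal N$ is compact, then*

$$K_{\mathcal B,\mathcal B'}K_{\mathcal M,\mathcal B}=K_{\mathcal M,\mathcal B'},\qquad K_{\mathcal M\times\mathcal N,\,\mathcal B\times\mathcal N}=K_{\mathcal M,\mathcal B}\otimes I. \tag{5}$$

*Proof.* Fix a point of $\mathcal B$. Let $\Sigma$ be the cone of nonzero continuous functions $b\ge0$ that vanish at this point and have compact support in the interior of $\mathcal B$. Its span is infinite-dimensional and contains no function that is positive throughout $\mathcal B$.

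Let $f\in\mathcal C(\mathcal M)$ and $b\in\Sigma$. By (C5), $T(\varepsilon f+b)\ge b/(\varepsilon|f|+|b|)$, so $T(\varepsilon f+b)\to b/|b|$ in $L^1$ as $\varepsilon\to0$. Apply (C4) to $f+b=(1-\varepsilon)f+(\varepsilon f+b)$ and pass to the limit. We find that $T(f+b)$ lies on the segment joining $Tf$ and $b/|b|$. It is positive on $\mathcal B$, so

$$T(f+b)\propto Tf+\ell(f,b)\,b \tag{6}$$

for a unique $\ell(f,b)\in[0,\infty)$.

Let $b,b'\in\Sigma$ be linearly independent. Using (6) twice, and then once with $b+b'$, gives

$$T(f+b+b')\propto Tf+\ell(f,b)\,b+c\,b'\propto Tf+\ell(f,b+b')(b+b')$$

for some $c$. Since $Tf,b,b'$ are linearly independent, $\ell(f,b)=\ell(f,b+b')$. By symmetry $\ell(f,b)=\ell(f,b')$. Proportional elements of $\Sigma$ can be compared through a third one, so $\ell(f,b)=\ell(f)$ does not depend on $b$.

Take $|b|=1$, and let $E$ be the part of $\mathcal B$ outside the support of $b$. On $E$ we have $T(f+tb)=Tf/(1+t\ell(f))$. Applying (C5) on $E$, and then on the support of $b$, gives

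$$\frac{Tf}{1+t\ell(f)}\ge\frac{f}{|f|+t}\quad\text{on }E,\qquad\qquad \frac{\int_E Tf\,dJ_{\mathcal B}}{1+t\ell(f)}\le\frac{|f|}{|f|+t}.$$

Let $t\to\infty$. The support of $b$ can have arbitrarily small measure and can avoid any given point. Hence $Tf\ge\ell(f)f$ on $\mathcal B$, and $\ell(f)|f|\ge1$. Define $Kf=Tf/\ell(f)$. Then

$$Kf\ge f1_{\mathcal B},\qquad |Kf|\le|f|,\qquad T(f+b)\propto Kf+b. \tag{7}$$

The last relation and $T(cf+cb)=T(f+b)$ give $K(cf)=cKf$ for $c>0$. Next apply (C4) to $(f+b)+(f'+b')$. This gives

$$K(f+f')+b+b'=\lambda(Kf+b)+\lambda'(Kf'+b')$$

for some $\lambda,\lambda'$. Choose $b,b'$ linearly independent modulo the span of $Kf$, $Kf'$ and $K(f+f')$. Then $\lambda=\lambda'=1$, so $K$ is additive.

Differences of elements of $\mathcal C(\mathcal M)$ make up all continuous integrable functions, so $K$ extends linearly to these. Applying (7) to $f+\varepsilon f'$, with $f'\in\mathcal C(\mathcal M)$ and $\varepsilon\to0$, shows that its two inequalities hold for all continuous integrable $f\ge0$. Thus $K$ extends to a positive contraction on $L^1(\mathcal M)$, and the inequalities hold for all nonnegative $f\in L^1(\mathcal M)$. They force $Kf=f$ when $f$ vanishes outside $\mathcal B$.

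It remains to prove (5). Let $K'$ and $K''$ be the two sides of the first identity. By (C2), $K'f=c(f)K''f$ for $f\in\mathcal C(\mathcal M)$. Take $b$ in the cone $\Sigma$ of $\mathcal B'$, which both operators fix. Then

$$c(f)K''f+b=c(f+b)(K''f+b).$$

Since $K''f$ and $b$ are linearly independent, $c(f)=1$. The first identity follows by density. The same argument, with (C3) applied to $f\otimes f'$ and $(f+b)\otimes f'$, proves the second identity on product functions. These span a dense subspace. ∎

**Lemma A.2.** *If $\dim\mathcal B=\dim\mathcal M$, then $T_{\mathcal M,\mathcal B}\pi=\pi(\cdot\mid\mathcal B)$.*

*Proof.* First let the dimension be positive. It suffices to show that $K_{\mathcal M,\mathcal B}$ vanishes on $L^1(\mathcal M\setminus\mathcal B)$. The set $\mathcal M\setminus\mathcal B$ is a countable union of boxes, so it is enough to treat $f\ge0$ in $L^1(\mathcal V)$, where $\mathcal V$ is a box disjoint from $\mathcal B$.

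Put $\mathcal W=\mathcal B\cup\mathcal V$ and $K=K_{\mathcal W,\mathcal B}$. By (5), $K_{\mathcal M,\mathcal B}f=Kf$. Call this function $h$. In $\mathcal W\times\mathcal W$ consider the submodel

$$\mathcal S=(\mathcal B\times\mathcal W)\cup(\mathcal V\times\mathcal B),$$

which contains both $\mathcal W\times\mathcal B$ and $\mathcal B\times\mathcal W$. Let $q=K_{\mathcal W\times\mathcal W,\,\mathcal S}(f\otimes f)\ge0$. By (5),

$$(I\otimes K)q=f\otimes h,\qquad (K\otimes I)q=h\otimes f.$$

The operator $I\otimes K$ maps $L^1(\mathcal B\times\mathcal W)$ into $L^1(\mathcal B\times\mathcal B)$ and fixes $L^1(\mathcal V\times\mathcal B)$. The first equation therefore shows that $q=f\otimes h$ on $\mathcal V\times\mathcal B$, and so $q\ge f\otimes h$ everywhere. The second equation then gives

$$h\otimes f\ge(K\otimes I)(f\otimes h)=h\otimes h.$$

The left side vanishes on $\mathcal B\times\mathcal B$. Hence $h=0$.

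In dimension zero, take the product with a compact one-dimensional model, apply the case just proved, and use (C3). ∎

**Lemma A.3.** *For each $\mathcal M$ there is a positive function $c_{\mathcal M}$, defined up to a constant factor, such that*

$$T_{\mathcal M,\mathcal B}f\propto f\,c_{\mathcal M}/c_{\mathcal B}\quad\text{on }\mathcal B \tag{8}$$

*for all $f$ and $\mathcal B$. If $\mathcal M$ is compact, then $c_{\mathcal M}$ is continuous and the priors $\nu_{\mathcal M}\propto c_{\mathcal M}J_{\mathcal M}$ satisfy the hypotheses of Theorem 2.*

*Proof.* In dimension zero put $c_{\mathcal M}=1$. Otherwise fix $\theta\ne\eta$, and let $R$ be the odds of $\theta$ against $\eta$ under $T_{\mathcal M,\{\theta,\eta\}}f$.

By (C2) and Lemma A.2, we may first restrict $f$ to two arbitrarily small boxes around $\theta$ and $\eta$. Hence $R=R(u,v)$ depends only on the germs $u$ and $v$ of $f$ at these points. Every pair of positive continuous germs occurs, and $R(tu,tv)=R(u,v)$ for $t>0$.

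Let $\mathcal N=\{1,2\}$ be a two-point model. Let $\tilde R$ be the corresponding function for the points $(\theta,1)$ and $(\eta,2)$ of $\mathcal M\times\mathcal N$. Start from the prior $f\otimes(t,1)$ and pass through $\{\theta,\eta\}\times\mathcal N$. By (C2), (C3) and Lemma A.2, $\tilde R(tu,v)=tR(u,v)$. Taking $t=1$ shows that $\tilde R=R$. Consequently

$$R(tu,v)=tR(u,v),\qquad R(u,tv)=R(u,v)/t.$$

Fix $v$ and write $F(u)=R(u,v)$. For any germs $u,u'$ we have $R(u,F(u)v)=R(u',F(u')v)=1$. By (C4), $R(u+u',\{F(u)+F(u')\}v)=1$, that is,

$$F(u+u')=F(u)+F(u').$$

Being additive and positive, $F$ is increasing. Near $\theta$, the germ $u$ lies strictly between the constants $(1\pm\varepsilon)u(\theta)$, so $F(u)=u(\theta)F(1)$. The same argument applies to $v$. Therefore

$$R=w(\theta,\eta)\,f(\theta)/f(\eta),$$

with $w$ not depending on $f$.

For three distinct points, the pairwise odds come from a single distribution on the three-point submodel, by (C2) and Lemma A.2. So $w(\theta,\eta)w(\eta,\zeta)=w(\theta,\zeta)$, and we may write $w(\theta,\eta)=c_{\mathcal M}(\theta)/c_{\mathcal M}(\eta)$. Applying (C2) to two-point subsets of $\mathcal B$ gives (8).

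The functions $c_{\mathcal M}$ are invariant up to constants, because $T$ is invariant and $J_{\mathcal M}$ is invariant up to a constant. Lemma A.2 and (8) give $c_{\mathcal B}\propto c_{\mathcal M}|_{\mathcal B}$ when the dimensions agree.

It remains to prove continuity, for compact $\mathcal M$. Pass from $\mathcal M\times\mathcal M$ to $\{\theta,\theta'\}\times\mathcal M$ and then to $\{\theta,\theta'\}\times\{\eta\}$, using (C3) at each step. This shows that

$$\frac{c_{\mathcal M\times\mathcal M}(\theta,\eta)}{c_{\mathcal M\times\mathcal M}(\theta',\eta)}=\frac{c_{\mathcal M}(\theta)}{c_{\mathcal M}(\theta')}.$$

By symmetry, $c_{\mathcal M\times\mathcal M}\propto c_{\mathcal M}\otimes c_{\mathcal M}$. The diagonal $\mathcal D\subset\mathcal M\times\mathcal M$ is the model of two independent copies of $\mathcal M$, so $c_{\mathcal D}\propto c_{\mathcal M}$. By (8),

$$T_{\mathcal M\times\mathcal M,\,\mathcal D}\,1\propto c_{\mathcal M}^2/c_{\mathcal M}=c_{\mathcal M}.$$

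The left side is the density of a regular prior, so $c_{\mathcal M}$ is continuous. ∎

For the next lemma, fix an interior point of a regular model of dimension $r\ge1$. Choose coordinates in which this point is $0$ and $I(0)$ is the identity. Put

$$s_n(h)=\prod_{i=1}^n\Big\{\frac{p_{h/\sqrt n}(x_i)}{p_0(x_i)}\Big\}^{1/2},\qquad \varphi(h)=\exp\Big(\frac{h^TZ}{2}-\frac{\|h\|^2}{4}\Big).$$

**Lemma A.4.** *There are joint laws $\Gamma_n$ for $(x_1,\ldots,x_n)\sim P_0^n$ and $Z\sim\mathrm N(0,I_r)$ such that $D_n=s_n-\varphi$ and all its derivatives in $h$ tend to zero in $L^2(\Gamma_n)$, uniformly on compact sets.*

*Proof.* Let $S_n$ be the sum of the scores at $0$, divided by $\sqrt n$. It converges in law to $\mathrm N(0,I_r)$. Differentiability in quadratic mean implies, for each fixed $h$, that

$$2\log s_n(h)=h^TS_n-\|h\|^2/2+o_P(1)$$

under $P_0^n$ (van der Vaart, 1998, Theorem 7.2). Use Skorokhod's representation to couple $S_n$ and $Z$ so that $S_n-Z\to0$ in probability, and draw the observations from their conditional law given $S_n$. This defines $\Gamma_n$.

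Then $s_n(h)-\varphi(h)\to0$ in probability. Both functions have norm one, and the law of $\varphi(h)$ does not depend on $n$. So dominated convergence gives

$$\|D_n(h)\|_2^2\le2-2E[\min\{s_n(h),\varphi(h)\}\,\varphi(h)]\to0.$$

The affinity $A(\theta,\theta')=\int(p_\theta p_{\theta'})^{1/2}$ is smooth and attains its maximum value $1$ at $(0,0)$. So $\log A$ and its gradient vanish there. Hence

$$\psi_n(h,h')=n\log A(h/\sqrt n,\,h'/\sqrt n)$$

and each of its derivatives are bounded on compact sets, uniformly in large $n$. For every multi-index $\gamma$,

$$\|\partial^\gamma s_n(h)\|_2^2=\partial_h^\gamma\partial_{h'}^\gamma\, e^{\psi_n(h,h')}\big|_{h'=h}.$$

Thus every derivative of $D_n$ is bounded on compact sets, uniformly in large $n$.

The bound on first derivatives makes the convergence $D_n\to0$ uniform on compact sets. Taylor's formula and the bound on second derivatives give

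$$\|\partial_iD_n(h)\|_2\le t^{-1}\|D_n(h+te_i)-D_n(h)\|_2+Ct .$$

Letting $n\to\infty$ and then $t\to0$ proves the claim for first derivatives. Higher derivatives follow by induction. ∎

**Proof of Theorem 2.** Fix the dimension $r$, and let $c_{\mathcal M}$ be the density of $\nu_{\mathcal M}$ with respect to $J_{\mathcal M}$. We first normalize these densities against a common standard.

Let $\mathcal G$ be the model $\mathrm N(u,I_r)$, $\|u\|\le1$, which is a single point if $r=0$. Let $\mathcal M\oplus\mathcal G$ be the model whose parameter space and sample space are the disjoint unions of those of $\mathcal M$ and $\mathcal G$. Define

$$\kappa(\mathcal M,\theta)=c_{\mathcal M\oplus\mathcal G}(\theta)\big/c_{\mathcal M\oplus\mathcal G}(0_{\mathcal G}),$$

where $0_{\mathcal G}$ is the centre of $\mathcal G$. This function has four properties.

(a) By (ii), $\kappa(\mathcal M,\cdot)\propto c_{\mathcal M}$. In particular it is continuous.

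(b) By (ii), it is unchanged if $\mathcal M$ is replaced by a submodel of equal dimension containing $\theta$.

(c) By (i), it is unchanged by reparametrization or sufficient reduction of $\mathcal M$.

(d) It is unchanged if $\mathcal M$ is replaced by its $n$-fold replicate $\mathcal M^{(n)}$.

To see (d), note that $(\mathcal M\oplus\mathcal G)^{(n)}$ reduces, by sufficiency and the reparametrization $u\mapsto\sqrt n\,u$, to $\mathcal M^{(n)}\oplus\mathcal G'$. Here $\mathcal G'$ is the normal model on the ball of radius $\sqrt n$, and it contains $\mathcal G$. Replication multiplies the Jeffreys measure by the constant $n^{r/2}$, so (d) follows from (i) and (ii).

If $r=0$, then (b) and (c) show that $\kappa$ is constant, since a constant statistic is sufficient for any one-point model. Now let $r\ge1$. By (b), (c) and translation, $\kappa$ takes a single value $\kappa_0$ at all interior points of $\mathcal G$. We shall show that $\kappa(\mathcal M,\theta)=\kappa_0$ at every interior point $\theta$ of $\mathcal M$. By (a), this proves the theorem.

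The idea is to build one regular model in which copies of a neighbourhood of $\theta$ accumulate at a point that is also a limit of normal pieces. Choose coordinates at $\theta$ as in Lemma A.4, and let $u_k=2^{-k}e_1$ for $k\ge1$. The closed balls with centres $u_k$ and radii $2^{-k-2}$ are disjoint. Let $\chi_k$ be a smooth function with values in $[0,1]$, supported in the $k$th ball and equal to $1$ near $u_k$. Given $\varepsilon>0$, Lemma A.4 provides $n_k$ such that all derivatives of order at most $k$ of

$$u\mapsto\chi_k(u)\,D_{n_k}(u-u_k)$$

have $L^2$ norm at most $\varepsilon2^{-k}$.

Define a law $P$ for $(Z,\omega_1,\omega_2,\ldots)$ as follows. Take $Z\sim\mathrm N(0,I_r)$. Given $Z=z$, let the $\omega_k$ be independent, with $\omega_k$ following the conditional law under $\Gamma_{n_k}$ of the $n_k$ observations given that the normal variable equals $z-u_k$.

Under $G_u=\varphi(u)^2P$, the statistic $Z$ is sufficient and has law $\mathrm N(u,I_r)$. Under $G_{u_k}$, the pair $(\omega_k,Z-u_k)$ has law $\Gamma_{n_k}$. Hence

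$$\iota_kF=\varphi(u_k)\,F(\omega_k,Z-u_k)$$

is an isometry from $L^2(\Gamma_{n_k})$ into $L^2(P)$. Direct substitution shows that it sends $\varphi(u-u_k)$ to $\varphi(u)$. For $\|u\|\le1$ put

$$\xi(u)=\varphi(u)+\sum_{k\ge1}\chi_k(u)\,\iota_kD_{n_k}(u-u_k),\qquad Q_u=\frac{\xi(u)^2}{\|\xi(u)\|_2^2}\,P.$$

We check that $\mathcal Q=\{Q_u\}$ is a compact regular model. The series converges together with all its derivatives, so $\xi$ is smooth. On the $k$th ball, $\xi(u)$ is a convex combination of the positive functions $\varphi(u)$ and $\iota_ks_{n_k}(u-u_k)$, and elsewhere it equals $\varphi(u)$. So the $Q_u$ are mutually absolutely continuous. The map $\xi/\|\xi\|_2$ is within $O(\varepsilon)$ of $\varphi$ in the $C^1$ norm, while

$$\|\varphi(u)-\varphi(u')\|_2^2=2-2e^{-\|u-u'\|^2/8}\ge c\,\|u-u'\|^2$$

on the unit ball, for some $c>0$. For small $\varepsilon$ it is therefore an injective immersion, as required.

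For $u$ near $u_k$, the density of $Q_u$ with respect to $G_{u_k}$ is $s_{n_k}(u-u_k)^2$, a function of $\omega_k$ alone. On this neighbourhood $\omega_k$ is thus sufficient, and it has law $P^{n_k}_{(u-u_k)/\sqrt{n_k}}$. By (b)–(d),

$$\kappa(\mathcal Q,u_k)=\kappa(\mathcal M,\theta).$$

For $u$ near $-u_k$ we have $Q_u=G_u$, so $\kappa(\mathcal Q,-u_k)=\kappa_0$. Both sequences converge to $0$, where $\kappa(\mathcal Q,\cdot)$ is continuous. Therefore $\kappa(\mathcal M,\theta)=\kappa_0$. ∎

**Proof of Theorem 1.** Jeffreys conditioning satisfies (C1), because the Jeffreys measure is invariant under reparametrization and sufficient reduction, and changes by a constant under replication. It satisfies (C2) and (C4), because it is restriction of $f$ followed by normalization. It satisfies (C3), because Jeffreys measures multiply over products. It satisfies (C5), because it is ordinary conditioning whenever $\pi(\mathcal B)>0$.

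Conversely, let $T$ satisfy (C1)–(C5). By Lemma A.3 and Theorem 2, $c_{\mathcal M}$ is constant for every compact $\mathcal M$. In a general model, any two points lie in a submodel $\mathcal B$ formed by two disjoint boxes, and $c_{\mathcal M}|_{\mathcal B}\propto c_{\mathcal B}$ by Lemma A.2 and (8). So $c_{\mathcal M}$ is always constant, and (8) reduces to (2). ∎

**Proof of Proposition 3.** Put $A_k=a+\mathit{SSR}_k$ and $Y_k=\|P_k(y+tv)\|^2$. Up to a factor common to all models, the marginal density of the data under $\mathcal M_k$ is

$$m_k=Z_k^{-1}\int g^{-(p-p_k)/2}(1+g)^{-p_k/2}\Big(A_k+\frac{Y_k}{1+g}\Big)^{-(n+d)/2}h(g)\,dg .$$

As $t\to\infty$, $A_k$ is constant and $Y_k\sim t^2\|v\|^2$.

For fixed $g_0$, the range $g\le g_0$ contributes $O(Y_k^{-(n+d)/2})$. This is $o(Y_k^{-p/2-s})$, because $\alpha>0$. On the remaining range substitute $g=Y_kw/A_k$. For large $g_0$, dominated convergence gives

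$$m_k\sim C\,Z_k^{-1}\,Y_k^{-p/2-s}A_k^{-\alpha}\int_0^\infty w^{-p/2-s-1}(1+1/w)^{-(n+d)/2}\,dw .$$

The integral is finite and does not depend on $k$.

In case (ii) the same formula holds for $m_l$, and $Y_k/Y_l\to1$. This gives the stated limit. In case (i), $A_l$ is of order $t^2$, so

$$m_l\le A_l^{-(n+d)/2}=O(t^{-(n+d)})=o(t^{-p-2s}).$$

Since $m_k$ is of exact order $t^{-p-2s}$, we have $B_{kl}\to\infty$. ∎
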